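\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}

\title{Sampling an Edge Exactly by Waiting for a Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many sublinear-time graph algorithms need uniformly random edges. Eden,
Narayanan and T\v{e}tek [SOSA 2023] showed that, when the number of edges $m$
is known up to a constant factor, an exactly uniform edge of an $n$-vertex
graph can be found with an optimal $O(n/\sqrt m)$ expected number of queries.
Their proof rests on the theorem of Nacu and Peres on Bernoulli factories for
real analytic functions. We give a short proof from first principles. In place
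of that theorem it uses one identity: if a coin with heads probability $p>1/2$
is tossed until heads first outnumber tails, and $T$ is the number of tosses,
then $\BE[T/(T+3)]=1/(4p)$.
\end{abstract}

\section{Introduction}

An algorithm that reads only a small part of a graph can easily pick a random
vertex. A random edge is often more useful, but adjacency lists do not supply
one directly. An exact edge sampler closes this gap: any algorithm designed for
random edges can then be run on adjacency lists, with no change to its output
distribution.

\paragraph{The problem and the queries.}
The input is a graph with $n$ vertices and $m$ edges, accessed through vertex,
degree and neighbor queries. We are given $n$ and a constant-factor
approximation of $m$, and must output each edge with probability exactly $1/m$.

\paragraph{Earlier results and this paper.}
Eden and Rosenbaum~\cite{ER} sampled each edge with probability
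$(1\pm\varepsilon)/m$ using $O(n/\sqrt{\varepsilon m})$ queries, and showed that
$\Omega(n/\sqrt m)$ queries are needed. T\v{e}tek and Thorup~\cite{TT} lowered
the upper bound to $O(n\log(1/\varepsilon)/\sqrt m)$. Eden, Narayanan and
T\v{e}tek~\cite{ENT} then achieved exact uniformity with $O(n/\sqrt m)$ expected
queries. We reprove their theorem, under the same assumptions, as
Theorem~\ref{thm:main}.

The hard step in~\cite{ENT} is to turn a coin of unknown bias $p$ into a coin of
bias proportional to $1/p$. There it is delegated to the general theory of Nacu
and Peres~\cite{NP}. Our contribution is an explicit rule for this step,
Lemma~\ref{lem:coin}, whose proof needs only linearity of expectation and the
formula for the Catalan numbers. The rest of the algorithm is that
of~\cite{ER,ENT}, with one constant changed. We prove everything we use.

\paragraph{The role of the estimate of $m$.}
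As in~\cite{ENT}, exactness requires only an upper bound $\tilde m\ge m$, and an
overestimate affects only the running time. We do not address the question,
raised there, of whether the estimate can be dispensed with.

\subsection{Technical overview}

\subsubsection{The light--heavy scheme.}
Following~\cite{ER}, call a vertex \emph{light} if its degree is at most a
threshold $\theta$, and \emph{heavy} otherwise. Choosing a random vertex and a
random index in $\{1,\dots,\theta\}$ finds each edge out of a light vertex with
probability $1/(n\theta)$. If that edge leads to a heavy vertex $v$, we may
continue along a random edge of $v$. This finds each edge out of $v$ with
probability $p/(n\theta)$, where $p$ is the fraction of $v$'s neighbors that are
light.

The idea of~\cite{ENT} is to take $\theta=\Theta(\sqrt m)$, large enough that
$p\ge 2/3$, and to cancel the unwanted factor $p$ by accepting with probability
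proportional to $1/p$. The value of $p$ is unknown, but testing whether a random
neighbor of $v$ is light gives a $\mathrm{Bern}(p)$ trial.

\subsubsection{Cancelling the factor $p$.}
Our acceptance rule is the following.
\begin{quote}
Draw random neighbors of $v$ until the light ones form a strict majority of the
draws. If this took $T$ draws, accept with probability $T/(T+3)$.
\end{quote}
It makes at most three draws in expectation and accepts with probability exactly
$1/(4p)$.

Here is where the rule comes from. The number $W$ of draws up to the first light
neighbor has mean $1/p$. However, $W$ is unbounded, so it cannot be scaled into
a probability. We therefore keep drawing until time $T$, and replace $W$ by its
average over all light/heavy patterns that stop at that time. These patterns are
equally likely, so the average does not involve $p$. It turns out to be
$4T/(T+3)$, a ratio of consecutive Catalan numbers, and this is bounded. The
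proof in Section~\ref{sec:sampling} verifies the rule directly and does not rely
on this interpretation.

\subsection{Related work}

Random edge queries are used for counting subgraphs in~\cite{ABG,AKK}. Edge
sampling has also been studied for graphs of bounded arboricity~\cite{ERR}, for
many samples at once~\cite{EMR}, and with independent-set queries~\cite{AL}.

A procedure that turns $\mathrm{Bern}(p)$ trials into a $\mathrm{Bern}(f(p))$
trial is called a Bernoulli factory~\cite{KO}. Two known constructions could
replace the appeal to~\cite{NP} in~\cite{ENT}. One is to expand
$1/(2p)=\sum_{k\ge0}2^{-k-1}(2-2p)^k$ and obtain coins of bias $2(1-p)$ from
Huber's linear factory~\cite{Huber}, or from its variant
in~\cite[Appendix~A]{PN}. That factory runs a random walk in phases with changing
parameters, and needs a martingale argument for exactness and a phase-by-phase
bound on the cost. The other, and the closest to our lemma, is the reciprocal
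test of Liu, Wang, Yin, Zhang and Zhou~\cite[Algorithm~6]{LWYZZ}, also used
in~\cite{HLY}. It outputs a coin of bias $1/(2p)$ when $p\ge e^{-3/10}$. It
builds an auxiliary coin, uses it to drive a walk on two counters, and
interleaves the walk with randomized early exits. In our rule the input trials
move the walk directly, and the only other randomness is one final coin. Its
exactness follows by shifting the index of a single sum. We obtain $1/(4p)$
rather than $1/(2p)$, which costs only a constant factor in edge sampling.

The ingredients of Lemma~\ref{lem:coin} are classical. Unbiased estimators given
by ratios of path counts go back to Girshick, Mosteller and Savage~\cite{GMS},
and averaging an estimator over the paths to a stopping point is the method of
Blackwell~\cite{Blackwell}. Sequential estimation of $1/p$ is studied
in~\cite{Gupta}. The same stopping time and its Catalan distribution were
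recently used by Propp~\cite{Propp} to estimate $\pi$ with a fair coin; see
also~\cite{EZ}. We are not aware of an earlier use of the rule $T/(T+3)$ as a
Bernoulli factory.

\section{Preliminaries}

\paragraph{The query model.}
The graph is simple and undirected, with $m\ge1$ edges. Write
$[r]=\{1,\dots,r\}$ and let $d(v)$ be the degree of $v$. The vertices, and the
neighbors of each vertex, are listed in a fixed arbitrary order. One query
returns any of the following:
\begin{itemize}
\item the $i$-th vertex, for a given $i\in[n]$;
\item the degree $d(v)$, for a given vertex $v$;
\item the $j$-th neighbor of $v$, for a given vertex $v$ and $j\in[d(v)]$.
\end{itemize}
Complexity means the number of queries. Apart from computing its threshold once,
our algorithm performs $O(1)$ arithmetic operations and draws of uniform integers
per query. We view each edge $uv$ as two directed edges $(u,v)$ and $(v,u)$.

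\paragraph{Catalan numbers.}
Let $C_k$ count the $\pm1$ sequences of length $2k$ that have sum $0$ and no
positive prefix sum. We recall the standard reflection
argument~\cite[Chapter~III]{Feller}. Given a zero-sum sequence that does have a
positive prefix sum, negate all terms after the shortest such prefix. This is a
bijection onto the sequences of sum $2$. Hence
\begin{equation}\label{eq:catalan}
C_k=\binom{2k}{k}-\binom{2k}{k+1}=\frac{(2k)!}{k!\,(k+1)!},
\qquad\text{and so}\qquad
\frac{C_{k+1}}{C_k}=4\cdot\frac{2k+1}{2k+4}.
\end{equation}

\section{Sampling an edge}\label{sec:sampling}

We first analyze the acceptance rule, then a single attempt to sample an edge,
and finally the sampler that repeats this attempt.

\begin{lemma}\label{lem:coin}
Let $1/2<p\le1$. In a sequence of independent $\mathrm{Bern}(p)$ trials, let $T$
be the first time at which successes outnumber failures. Then
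\[
\BE[T]\le\frac1{2p-1}
\qquad\text{and}\qquad
\BE\left[\frac{T}{T+3}\right]=\frac1{4p}.
\]
\end{lemma}

\begin{proof}
Let $X_i=1$ if trial $i$ succeeds and $X_i=-1$ otherwise, so that $T$ is the
first time the prefix sums of $X_1,X_2,\dots$ reach $1$. The event $T\ge i$ is
independent of $X_i$. Thus, for every $N$,
\[
1\ \ge\ \BE\Bigl[\,\sum_{i=1}^{\min(T,N)}X_i\Bigr]
\ =\ (2p-1)\sum_{i=1}^{N}\BP(T\ge i).
\]
Letting $N\to\infty$ proves the first claim. In particular, $T$ is finite with
probability $1$.

If $p=1$, then $T=1$ and the second claim holds, so assume $q=1-p>0$. The time
$T$ is odd, and $T=2k+1$ exactly when $X_1,\dots,X_{2k}$ is one of the sequences
counted by $C_k$ and $X_{2k+1}=1$. Hence $\BP(T=2k+1)=C_k\,p^{k+1}q^k$, and
\eqref{eq:catalan} gives
\[
4pq\cdot\BE\left[\frac{T}{T+3}\right]
=\sum_{k\ge0}C_{k+1}\,p^{k+2}q^{k+1}
=\sum_{k\ge0}\BP(T=2k+3)
=\BP(T>1)=q.
\]
Dividing by $4pq$ proves the second claim.
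\end{proof}

From now on we are given a number $\tilde m\ge m$, and we set
$\theta=\lceil\sqrt{6\tilde m}\,\rceil$. A vertex is light if its degree is at
most $\theta$, and heavy otherwise. All random choices in
Algorithm~\ref{alg:attempt} are independent.

\begin{algorithm}[ht]
\DontPrintSemicolon
Choose a vertex $u$ and an index $j\in[\theta]$ uniformly at random. Fail unless
$j\le d(u)\le\theta$.\;
Let $v$ be the $j$-th neighbor of $u$.\label{line:edge}\;
With probability $1/5$, \Return $(u,v)$.\label{line:light}\;
Fail if $v$ is light.\;
Draw uniform neighbors of $v$, with replacement, until more light than heavy ones
have been drawn. Let $T$ be the number of draws.\label{line:draw}\;
With probability $T/(T+3)$, \Return $(v,w)$ for a fresh uniform neighbor $w$ of
$v$. Otherwise fail.\label{line:heavy}\;
\caption{One attempt to sample an edge}\label{alg:attempt}
\end{algorithm}

\begin{lemma}\label{lem:attempt}
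Algorithm~\ref{alg:attempt} returns each directed edge with probability exactly
$1/(5n\theta)$, and makes at most $11$ queries in expectation.
\end{lemma}

\begin{proof}
A directed edge $(u,v)$ with $u$ light arises in Line~\ref{line:edge} from
exactly one pair $(u,j)$, and so with probability $1/(n\theta)$. It can be
returned only in Line~\ref{line:light}, so it is returned with probability
$1/(5n\theta)$.

Now let $(v,w)$ be a directed edge with $v$ heavy, and let $p$ be the fraction of
$v$'s neighbors that are light. The graph has at most
$2m/\theta\le\theta/3<d(v)/3$ heavy vertices, so $p\ge2/3$. Since $v$ has
$p\,d(v)$ light neighbors, Line~\ref{line:draw} is reached with this $v$ with
probability $\frac{p\,d(v)}{n\theta}\cdot\frac45$. Each draw there is light with
probability $p$, independently. By Lemma~\ref{lem:coin}, the probability that
Line~\ref{line:heavy} returns $(v,w)$ is therefore
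\[
\frac{p\,d(v)}{n\theta}\cdot\frac45\cdot\frac1{4p}\cdot\frac1{d(v)}
=\frac1{5n\theta}.
\]

Line~\ref{line:draw} makes two queries per draw, and at most $1/(2p-1)\le3$ draws
in expectation by Lemma~\ref{lem:coin}. The other lines make at most five queries
in total.
\end{proof}

\begin{theorem}[first proved in~\cite{ENT}]\label{thm:main}
Given $\tilde m\ge m$, repeat Algorithm~\ref{alg:attempt} independently until it
returns an edge, and output that edge without its direction. Then each edge is
output with probability exactly $1/m$, and the expected complexity is
$O(n\sqrt{\tilde m}/m)$. In particular, a constant-factor approximation of $m$
suffices to sample an exactly uniform edge with expected complexity
$O(n/\sqrt m)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:attempt}, an attempt succeeds with probability
$s=2m/(5n\theta)$. Attempt $i$ is made with probability $(1-s)^{i-1}$, and whether
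it is made is independent of its own random choices. These probabilities sum to
$1/s$. Hence each directed edge is obtained with probability
$\frac1s\cdot\frac1{5n\theta}=\frac1{2m}$, and each undirected edge with
probability $1/m$. In the same way, the expected number of queries is at most
\[
\frac{11}{s}=\frac{55\,n\theta}{2m}=O\!\left(\frac{n\sqrt{\tilde m}}{m}\right).
\]
Finally, given $m'$ with $m/c\le m'\le cm$ for a known constant $c$, take
$\tilde m=cm'$. Then $m\le\tilde m\le c^2m$, and the bound becomes
$O(n/\sqrt m)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AL}
T.~Adar and A.~Levi.
Almost-uniform edge sampling: Leveraging independent-set and local graph queries.
arXiv:2603.14306, 2026.

\bibitem{ABG}
M.~Aliakbarpour, A.~S. Biswas, T.~Gouleakis, J.~Peebles, R.~Rubinfeld, and
A.~Yodpinyanee.
Sublinear-time algorithms for counting star subgraphs via edge sampling.
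\emph{Algorithmica}, 80(2):668--697, 2018.

\bibitem{AKK}
S.~Assadi, M.~Kapralov, and S.~Khanna.
A simple sublinear-time algorithm for counting arbitrary subgraphs via edge
sampling. In \emph{ITCS}, 2019.

\bibitem{Blackwell}
D.~Blackwell.
Conditional expectation and unbiased sequential estimation.
\emph{Annals of Mathematical Statistics}, 18(1):105--110, 1947.

\bibitem{EMR}
T.~Eden, S.~Mossel, and R.~Rubinfeld.
Sampling multiple edges efficiently. In \emph{APPROX/RANDOM}, 2021.

\bibitem{ENT}
T.~Eden, S.~Narayanan, and J.~T\v{e}tek.
Sampling an edge in sublinear time exactly and optimally.
In \emph{SOSA}, 2023. arXiv:2211.04981.

\bibitem{ERR}
T.~Eden, D.~Ron, and W.~Rosenbaum.
The arboricity captures the complexity of sampling edges. In \emph{ICALP}, 2019.

\bibitem{ER}
T.~Eden and W.~Rosenbaum.
On sampling edges almost uniformly. In \emph{SOSA}, 2018. arXiv:1706.09748.

\bibitem{EZ}
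S.~B. Ekhad and D.~Zeilberger.
Estimating many constants with a coin. arXiv:2608.20579, 2026.

\bibitem{Feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume~1.
Wiley, third edition, 1968.

\bibitem{GMS}
M.~A. Girshick, F.~Mosteller, and L.~J. Savage.
Unbiased estimates for certain binomial sampling problems with applications.
\emph{Annals of Mathematical Statistics}, 17(1):13--23, 1946.

\bibitem{Gupta}
M.~K. Gupta.
Unbiased estimate for $1/p$.
\emph{Annals of the Institute of Statistical Mathematics}, 19:413--416, 1967.

\bibitem{HLY}
K.~He, Z.~Li, and K.~Yang.
Fast almost-uniform sampling of random $k$-SAT solutions.
arXiv:2610.10474, 2026.

\bibitem{Huber}
M.~Huber.
Nearly optimal Bernoulli factories for linear functions.
\emph{Combinatorics, Probability and Computing}, 25(4):577--591, 2016.

\bibitem{KO}
M.~S. Keane and G.~L. O'Brien.
A Bernoulli factory.
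\emph{ACM Transactions on Modeling and Computer Simulation}, 4(2):213--219, 1994.

\bibitem{LWYZZ}
H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang, and C.~Zhou.
A counting and sampling Lov\'asz local lemma. arXiv:2608.08616, 2026.

\bibitem{NP}
\c{S}.~Nacu and Y.~Peres.
Fast simulation of new coins from old.
\emph{Annals of Applied Probability}, 15(1A):93--115, 2005.

\bibitem{PN}
R.~Paes Leme and R.~Niazadeh.
Combinatorial Bernoulli factories with polynomially many coins.
arXiv:2611.17223, 2026.

\bibitem{Propp}
J.~Propp.
Estimating $\pi$ with a coin. arXiv:2602.14487, 2026.

\bibitem{TT}
J.~T\v{e}tek and M.~Thorup.
Edge sampling and graph parameter estimation via vertex neighborhood accesses.
In \emph{STOC}, pages 1116--1129, 2022.

\end{thebibliography}
\end{document}
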